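\documentclass{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Thm}[equation]{Theorem}

\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Cons}[equation]{Construction}
\newtheorem{Conv}[equation]{Convention}
\newtheorem{Hyp}[equation]{Hypothesis}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Rec}[equation]{Recollection}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
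\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\SKB}{\underline{\cK}_B}
\newcommand{\SP}[2]{\underline{\Perf(#1)}_{#2}}
\newcommand{\Leta}{\mathbf{L}\eta}
\newcommand{\Lp}{\mathbf{L}p^*}
\newcommand{\Rp}{\mathbf{R}p_*}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\isoto}{\overset{\sim}{\longrightarrow}}
\newcommand{\xto}[1]{\xrightarrow{#1}}
\newcommand{\xfrom}[1]{\xleftarrow{#1}}
\newcommand{\threestars}{\medbreak\begin{center}*\ *\ *\end{center}\medbreak}

\begin{document}

\title{Relative stable categories and blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the derived category of the blow-up of a scheme at a regular point is an additive quotient of the derived category of the scheme, namely its stable category relative to the residue field. Over a regular scheme, the bounded derived category of every blow-up is a Verdier quotient of a relative stable category. For generically acyclic complexes on a regular scheme, we show that the relative stable categories with noetherian spectrum are exactly the derived categories of iterated point blow-ups.
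\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Blowing up is usually thought to make a derived category bigger. By Orlov's theorem~\cite{Orl93}, the derived category of a smooth variety embeds into that of its blow-up along a smooth centre, and new objects appear on the exceptional divisor. We show here that one can also reach the blow-up by making the category smaller. For the blow-up of a point, it is enough to set some morphisms equal to zero.

The appropriate language is that of relative stable categories. These were constructed by Beligiannis~\cite{Bel00} and brought into tensor-triangular geometry by Balmer and Stevenson~\cite{BS21}. Given an object $B$ of a rigid tt-category~$\cK$, one discards the morphisms that factor through an object of $B\otimes\cK$. The resulting additive quotient $\SKB$ is again a rigid tt-category, although $\pi\colon\cK\to\SKB$ is rarely exact. The Birationality Theorem of~\cite{BS21} says that $\cK$ and $\SKB$ agree over the open subset $U=\Spc(\cK)\smallsetminus\supp(B)$ and a corresponding open subset $V\subseteq\Spc(\SKB)$. That article raises the problem of understanding the rest of $\Spc(\SKB)$, and asks whether this space maps to $\Spc(\cK)$.

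We take up these questions for perfect complexes on a scheme, where the word `birational' turns out to have its classical meaning. Our standing assumptions on schemes are in Convention~\ref{conv:schemes}. They cover all quasi-projective varieties.

\begin{Thm}[{Theorem~\ref{thm:point}}]\label{thm:A}
Let $x$ be a regular, non-isolated, closed point of a scheme~$X$. There is a tensor-triangulated equivalence
\[
\frac{\Perf(X)}{\add\big(\Sigma^n k(x)\mid n\in\mathbb{Z}\big)}\;=\;\SP{X}{k(x)}\ \isoto\ \Perf(\Bl_xX).
\]
In particular, the spectrum of this relative stable category is the blow-up $\Bl_xX$.
\end{Thm}

So every perfect complex on the blow-up comes from~$X$, as does every morphism between two of them, compatibly with tensor products. For example, the derived category of a smooth projective surface is an additive quotient of the derived category of any of its minimal models.

Other centres need a second step, which is an ordinary localization. There is no restriction on the centre, nor on the singularities of the blow-up.

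\begin{Thm}[{Theorem~\ref{thm:all}}]\label{thm:B}
Let $Y$ be the blow-up of a regular scheme $X$ along any ideal~$I$, and let $B=\cO_X/I^N$ with $N\gg0$. Then $\Db(\coh Y)$ is a Verdier quotient of $\SP{X}{B}$. If the centre is regularly embedded, one can take $N=1$.
\end{Thm}

In characteristic zero it follows that, of two birational smooth projective varieties, each has its derived category among the Verdier quotients of the relative stable categories of the other (Corollary~\ref{cor:birational}).

\threestars

We can now return to the spectrum, for a general~$B$. Carlson~\cite{Car18} found infinite chains of thick $\otimes$-ideals in relative stable categories of finite groups. In algebraic geometry we can say exactly when the spectrum is noetherian, and identify the whole category when it is.

\begin{Thm}[{Theorem~\ref{thm:dichotomy}}]\label{thm:C}
Let $X$ be regular and integral, and let $B$ be a perfect complex with $\supp(B)\neq X$. The spectrum of $\SP{X}{B}$ is noetherian if and only if
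\[
\SP{X}{B}\simeq\Perf(Y)
\]
as tt-categories, where $Y\to X$ is a finite composite of blow-ups at closed points. Every such $Y$ occurs for some~$B$.
\end{Thm}

The non-noetherian case has geometric content too. For $B$ the structure sheaf of a regular affine curve, we compute the spectrum as an infinite blow-up (Theorem~\ref{thm:curve}). For an affine regularly embedded centre of any dimension, the comparison map hoped for in \cite[Remark~8.11]{BS21} exists and factors through the blow-up (Corollary~\ref{cor:comparison}). For an effective divisor $D$ on a smooth projective surface~$X$, the category $\SP{X}{\cO_D}$ only depends on the crepant birational class of $(X,D)$ (Theorem~\ref{thm:crepant}). We do not compute the non-noetherian spectra in general, and we do not treat complexes $B$ of full support.

All these results come from one functor: pull back to the blow-up, then apply the \emph{d\'ecalage} $\Leta$ along the exceptional divisor. In the situation of Theorem~\ref{thm:A}, this takes a minimal free model at~$x$ and divides its differential by a local equation of the exceptional divisor. D\'ecalage is not exact, but its failure is repaired by the new triangulation on~$\SKB$.

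Let us record the ancestry of this functor. D\'ecalage goes back to Deligne and Berthelot--Ogus~\cite{BO78}, and we use the treatment of Bhatt--Morrow--Scholze~\cite{BMS18}. Lemma~\ref{lem:exact} is a variant of an exactness criterion of Bhatt~\cite[\S5]{Bha18}. The Stacks Project~\cite{Stacks} applies $\Leta$ to the pullback of a given perfect complex to a blow-up adapted to it, in its account of MacPherson's graph construction. On the exceptional divisor, our functor is the linear-complex construction of Bernstein--Gelfand--Gelfand~\cite{BGG78}, and Theorem~\ref{thm:A} can be viewed as a filtered, global relative of their correspondence. Other categorical approaches to blowing up and down are due to Kaledin--Kuznetsov~\cite{KK15}, who use filtered derived categories, and to Van den Bergh~\cite{VdB00}. To our knowledge, it has not been observed before that the derived category of a blow-up is a quotient of that of its base.

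The article is organized as follows. Section~\ref{se:prelim} recalls relative stable categories and d\'ecalage, and Section~\ref{se:functor} puts them together. The technical work is in Section~\ref{se:counit}, where we show that d\'ecalage inverts the counit of the pullback--pushforward adjunction after a large twist. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{se:main}, and Theorem~\ref{thm:C} in Section~\ref{se:noeth}. Curves and surface pairs occupy Section~\ref{se:curves}.

\section{Preliminaries}\label{se:prelim}

\begin{Conv}\label{conv:schemes}
Schemes are noetherian and separated, and have an ample family of line bundles. The last condition is automatic for regular schemes and for schemes quasi-projective over a noetherian ring, and it passes to blow-ups. Every coherent sheaf is then a quotient of a vector bundle, and $\Perf(X)$ is the bounded derived category of vector bundles; see \cite[\S\S2--3]{TT90}. A closed subscheme is \emph{regularly embedded} if, near each of its points, its ideal is generated by a regular sequence \emph{of positive length}.
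\end{Conv}

\begin{Conv}
A \emph{tt-functor} is an exact and strong symmetric monoidal functor. An exact functor is a \emph{Verdier localization} if it induces an equivalence on the Verdier quotient by its kernel. We freely use that $\Spc(\Perf X)\cong X$ compatibly with supports, and that thick $\otimes$-ideals of a rigid tt-category are determined by their supports~\cite{Tho97,Bal05}.
\end{Conv}

\begin{Rec}\label{rec:stable}
Let $B$ be an object of a rigid tt-category~$\cK$. A distinguished triangle
\begin{equation}\label{eq:triangle}
P\xto{f}Q\xto{g}T\xto{h}\Sigma P
\end{equation}
is \emph{$B$-split} if $B\otimes h=0$. For each $P$, choose a $B$-split triangle
\begin{equation}\label{eq:envelope}
P\longrightarrow\widehat P\longrightarrow\Sigma_BP\xto{\alpha_P}\Sigma P
\end{equation}
with $\widehat P\in\add(B\otimes\cK)$. Any $h\colon T\to\Sigma P$ with $B\otimes h=0$ can be written $h=\alpha_Ph'$, and the class of $h'$ in $\SKB$ is unique. This makes $\Sigma_B$ an endofunctor of~$\SKB$, independent of the choices up to canonical isomorphism. By \cite[Theorem~4.9 and Corollary~7.11]{BS21}, the category $\SKB$ is a rigid tt-category with suspension~$\Sigma_B$, and $\pi$ is monoidal. Its distinguished triangles are those isomorphic to the \emph{image-triangles} $(f,g,h')$ of $B$-split triangles. (A universal sign on $h'$ would give an equivalent triangulated category.)

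We also need the following fact from \cite[Lemma~5.2 and the proof of Theorem~8.7]{BS21}. The objects $P$ with $\supp_{\cK}(P)\subseteq\supp_{\cK}(B)$ form a thick $\otimes$-ideal of~$\SKB$, which is generated by a single object. Its support is the complement of~$V$.
\end{Rec}

Stabilization can be performed in stages.

\begin{Lem}\label{lem:stages}
Let $A\in\add(B\otimes\cK)$ and $\cL=\underline{\cK}_A$. Then $\SKB=\underline{\cL}_B$ as tt-categories.
\end{Lem}

\begin{proof}
The two sides are the same additive monoidal category. Every $B$-split triangle of $\cK$ is $A$-split, so it has an image-triangle in~$\cL$. The latter is $B$-split, since its first map still becomes a split monomorphism after tensoring with~$B$. We may therefore define the suspension of $\underline{\cL}_B$ by the image-triangles of~\eqref{eq:envelope}, whose third maps we call~$\alpha'_P$. If $h=\alpha_Ph'$ in~$\cK$, then $\alpha'_Ph'$ is a lift of $h$ to $\Sigma_AP$. So lifting $h$ in one step or in two steps gives the same~$h'$. Hence the suspension functors agree and the identity $\SKB\to\underline{\cL}_B$ is exact. It is thus an exact equivalence.
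\end{proof}

\begin{Rec}\label{rec:eta}
Let $J$ be an invertible ideal on a scheme~$Y$. For an $\cO_Y$-module~$M$ and $m\in\mathbb{Z}$, write $M(m)=J^{\otimes m}\otimes M$, and let $M[J]$ be the submodule killed by~$J$. Call $M$ \emph{torsion-free} if $M[J]=0$; then $M(m+1)\subseteq M(m)$. For a complex $C$ of torsion-free modules, set
\[
(\eta C)^n=\{\,c\in C^n(n)\mid dc\in C^{n+1}(n+1)\,\}.
\]
By \cite[Lemma~6.4 and Corollary~6.5]{BMS18}, this defines an additive endofunctor $\Leta$ of $\mathrm{D}(\cO_Y)$, with natural isomorphisms
\begin{equation}\label{eq:cohomology}
\cH^n(\Leta C)\cong\big(\cH^nC\,/\,(\cH^nC)[J]\big)(n).
\end{equation}
It is lax symmetric monoidal, via the product maps $\eta C\otimes\eta C'\to\eta(C\otimes C')$ \cite[Proposition~6.7]{BMS18}. It is clear from the definition that $\eta$ commutes with flat pullback, and that
\begin{equation}\label{eq:shift}
\eta(C(1))=(\eta C)(1)\qquad\text{and}\qquad\eta(\Sigma C(1))=\Sigma\eta C.
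\end{equation}
\end{Rec}

\begin{Lem}\label{lem:monoidal}
Let $C$ be a bounded complex of vector bundles whose differential vanishes modulo~$J$. Then $(\eta C)^n=C^n(n)$, and $\eta C\otimes\eta C'\to\eta(C\otimes C')$ is an isomorphism for every torsion-free complex~$C'$.
\end{Lem}

\begin{proof}
The first claim is clear. In the condition defining $\eta(C\otimes C')^n$ we may ignore the summand $d_C\otimes1$ of the differential, as it is divisible by~$J$. What remains is the sum over $i$ of the modules
\[
C^i\otimes\{\,c\in C'^{\,n-i}(n)\mid dc\in C'^{\,n-i+1}(n+1)\,\}=C^i(i)\otimes(\eta C')^{n-i}.\qedhere
\]
\end{proof}

\begin{Cons}\label{cons:sharp}
On the level of complexes, d\'ecalage is easy to undo. Given a torsion-free complex~$\cF$, let $\cF^\sharp$ have terms $\cF^n(-n)$ and differential
\[
\cF^n(-n)\xto{d}\cF^{n+1}(-n)\subseteq\cF^{n+1}(-n-1).
\]
This differential vanishes modulo~$J$, and $\eta(\cF^\sharp)=\cF$. If $C$ is torsion-free, twisting the components of a chain map $a\colon\cF\to\eta C$ gives a chain map $a^\flat\colon\cF^\sharp\to C$ with $\eta(a^\flat)=a$. Note that $(-)^\sharp$ does not preserve acyclicity. We shall see in Theorem~\ref{thm:regular} that, after a twist and a pushforward, the defect consists of projective-injectives.
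\end{Cons}

\section{D\'ecalage as an exact functor}\label{se:functor}

\begin{Hyp}\label{hyp}
Let $Z\subseteq X$ be a closed subscheme with ideal~$I$ such that $B=\cO_Z$ lies in $\cK=\Perf(X)$. Let $p\colon Y\to X$ be the blow-up along~$I$, let $J=I\cO_Y=\cO_Y(1)$ be the ideal of the exceptional divisor~$E$, and let $q\colon E\to Z$ be the projection. Set
\[
\Lambda=\Leta\circ\Lp\colon\ \Perf(X)\longrightarrow\Db(\coh Y).
\]
This functor is local on~$X$, and is the identity over $X\smallsetminus Z$.
\end{Hyp}

\begin{Rem}\label{rem:suspension}
Since $\cO_Z$ is a ring object, $\cO_X\to\cO_Z$ becomes a split monomorphism after tensoring with~$B$. So in~\eqref{eq:envelope} we take $\widehat P=\cO_Z\otimes P$ and $\Sigma_BP=\Sigma(I\otimes P)$, with $\alpha_P$ induced by $I\to\cO_X$. As $\Sigma_B$ is an equivalence, $I$ is $\otimes$-invertible in~$\SKB$.
\end{Rem}

\begin{Lem}\label{lem:exact}
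Let $C'\to C\to C''\xto{h}\Sigma C'$ be distinguished in $\mathrm{D}(\cO_Y)$. Suppose that $h$ is the composite of some $k\colon C''\to\Sigma C'(1)$ with the natural map $\Sigma C'(1)\to\Sigma C'$. Then the following triangle is distinguished:
\[
\Leta C'\longrightarrow\Leta C\longrightarrow\Leta C''\xto{\Leta(k)}\Leta(\Sigma C'(1))=\Sigma\Leta C'.
\]
\end{Lem}

\begin{proof}
Represent $k$ by a chain map of torsion-free complexes. Up to an isomorphism of triangles that is the identity on $C'$ and~$C''$, we have $C=C'\oplus C''$ termwise, with $d(a,b)=(da\pm h(b),db)$ for a sign fixed by convention. Since $h$ is divisible by~$J$, it plays no role in the condition defining~$\eta C$. Hence $\eta C=\eta C'\oplus\eta C''$ termwise, and its differential is given by the same formula with $\eta(k)$ in place of~$h$.
\end{proof}

\begin{Prop}\label{prop:exact}
The functor $\Lambda$ induces an exact functor $\Lambda\colon\SKB\to\Db(\coh Y)$. Moreover, the canonical map $\rho\colon\Lp I\to J$ induces natural isomorphisms
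\[
\tau_P=\Leta(\rho^{\otimes m}\otimes\Lp P)\colon\ \Lambda(I^{\otimes m}\otimes P)\isoto(\Lambda P)(m)\qquad(m\geq0).
\]
\end{Prop}

\begin{proof}
Local sections of $I$ act by zero on $\cO_Z\otimes P$. So $J$ kills the cohomology of $\Lp(\cO_Z\otimes P)$, and $\Lambda(\cO_Z\otimes P)=0$ by~\eqref{eq:cohomology}. Thus $\Lambda$ factors through~$\SKB$. Using~\eqref{eq:shift}, define a natural map
\[
\theta_P=\Leta\big(\Sigma(\rho\otimes\Lp P)\big)\colon\ \Lambda\Sigma_BP\longrightarrow\Sigma\Lambda P.
\]
Take a $B$-split triangle~\eqref{eq:triangle} and write $h=\alpha_Ph'$. Its pullback to $Y$ satisfies the hypothesis of Lemma~\ref{lem:exact}, with $k=\Sigma(\rho\otimes\Lp P)\circ\Lp h'$. Therefore
\[
\Lambda P\xto{\Lambda f}\Lambda Q\xto{\Lambda g}\Lambda T\xto{\theta_P\circ\Lambda h'}\Sigma\Lambda P
\]
is distinguished. For the triangle~\eqref{eq:envelope} we have $\Lambda Q=0$ and $h'=\mathrm{id}$, so $\theta_P$ is invertible. This proves exactness. By~\eqref{eq:shift} it also shows that $\tau_P$ is invertible for $m=1$, and the general case follows by iteration.
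\end{proof}

Next we isolate the complexes on which $\Lambda$ respects the tensor product.

\begin{Def}\label{def:uniform}
A perfect complex $P$ is \emph{uniform along $Z$} if the cohomology sheaves of $\cO_Z\otimes P$ are locally free $\cO_Z$-modules.
\end{Def}

\begin{Rem}\label{rem:local}
For $z\in Z$, let $(F,d)$ be the minimal free model of~$P_z$. Then $F/IF$ is a minimal complex over $\cO_{Z,z}$, so its cohomology is free if and only if its differential is zero. Hence $P$ is uniform if and only if $d$ has entries in~$I$, for every $z\in Z$. In particular, uniform complexes are closed under sums, summands, suspensions, duals and tensor products.

For any free model $(F,d)$ with entries in~$I$ and any local generator $e$ of~$J$, we have locally on $Y$
\begin{equation}\label{eq:divide}
\Lambda P\simeq(p^*F,\,d/e).
\end{equation}
A bounded complex of finite free modules over a local ring is the sum of its minimal model and of shifts of $\cO\xto{1}\cO$. So if $P$ is a uniform bounded complex of vector bundles, then $\eta p^*P$ is a bounded complex of vector bundles.
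\end{Rem}

\begin{Prop}\label{prop:uniform}
Suppose that $Z$ is regularly embedded. Then the objects isomorphic in $\SKB$ to uniform complexes form a rigid tt-subcategory $\cU\subseteq\SKB$, which contains $I$ and~$I^\vee$. The functor $\Lambda$ restricts to a tt-functor $\cU\to\Perf(Y)$.
\end{Prop}

\begin{proof}
The Koszul complex shows that $\cO_Z$ and $I$ are uniform. So $\cU$ is closed under $\Sigma_B^{\pm1}$, by Remark~\ref{rem:suspension}. Let $f\colon P\to Q$ be a map of uniform complexes. Its cone in $\SKB$ is the third object $T$ of the $B$-split triangle on $P\to Q\oplus(\cO_Z\otimes P)$. Then $\cO_Z\otimes T$ is a summand of $\cO_Z\otimes(Q\oplus(\cO_Z\otimes P))$, so $T$ is uniform. Finally, $\Lambda$ is exact and lax symmetric monoidal. On $\cU$ it takes perfect values by Remark~\ref{rem:local}, and it is strong monoidal by Lemma~\ref{lem:monoidal} applied on stalks.
\end{proof}

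\section{D\'ecalage of the counit}\label{se:counit}

We keep Hypothesis~\ref{hyp}. To lift a complex $\cF$ from $Y$ to~$X$, we want to twist $\cF^\sharp$ and push it forward. This requires some control of the counit $\varepsilon\colon\Lp\Rp\to\mathrm{Id}$.

\begin{Def}
The ideal $I$ is \emph{adequate} if, for every $\cG\in\Db(\coh Y)$ and all $m\gg0$ (depending on~$\cG$), the map
\[
\Leta(\varepsilon_{\cG(m)})\colon\ \Leta\,\Lp\Rp(\cG(m))\longrightarrow(\Leta\cG)(m)
\]
is an isomorphism.
\end{Def}

\begin{Rem}\label{rem:torsion-free}
Every bounded complex of coherent sheaves on $Y$ receives a quasi-isomorphism from a bounded complex of torsion-free coherent sheaves. Indeed, resolve by vector bundles and truncate far to the left, so that the new leftmost term is a subsheaf of a vector bundle.
\end{Rem}

Replacing $I$ by $I^N$ does not change~$Y$, but it replaces $J$ by~$J^N$, and so it does change~$\Leta$.

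\begin{Thm}\label{thm:adequate}
\leavevmode
\begin{enumerate}
\item[\rm(a)] If $Z$ is regularly embedded, then $I$ is adequate.
\item[\rm(b)] If $X$ is regular and $I$ is any ideal, then $I^N$ is adequate for all $N\gg0$.
\end{enumerate}
\end{Thm}

\begin{proof}
Both claims can be checked on a finite open cover of~$X$. So let $X=\Spec R$ and $I=(f_1,\ldots,f_c)$, the sequence being regular in case~(a).

\smallbreak
\emph{Step 1: For adequacy, it suffices that $J$ kill the kernel of every $\cH^n(\varepsilon_{\cG(m)})$ for $m\gg0$.} Write this map as $\varphi\colon\cH'\to\cH$, where $\cH=(\cH^n\cG)(m)$. For $m\gg0$, uniformly in~$n$, both $\cH$ and $\cH[J]$ are globally generated and $H^n(Y,\cG(m))=\Gamma(Y,\cH)$. The unit of adjunction then provides an $R$-linear section of $\Gamma(Y,\varphi)$. Being $R$-linear, it sends sections killed by $I$ to sections killed by~$I$. Hence $\varphi$ is surjective and maps $\cH'[J]$ onto $\cH[J]$. If moreover $\ker\varphi\subseteq\cH'[J]$, then $\varphi$ induces an isomorphism $\cH'/\cH'[J]\to\cH/\cH[J]$, and we conclude by~\eqref{eq:cohomology}.

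\smallbreak
\emph{Step 2: A model for the counit.} The kernel can be examined on the $c$ standard charts of~$Y$. The argument is the same for each, so consider $Y_1=\Spec A$ with $A=R[I/f_1]$. Write $A$ as a quotient of $S=R[t_2,\ldots,t_c]$ via $t_i\mapsto f_i/f_1$.

Choose a finite resolution $F\to A$ by finitely generated projective $S$-modules. In case~(b) it exists because $S$ is regular. In case~(a) we take the Koszul complex on the elements $f_i-t_if_1$ for $i\geq2$. To see that this works, localize at a prime of $S$ containing these elements. Either $f_1$ is a unit there, or $f_1$ and these elements form a regular sequence in any order. So the Koszul complex resolves a ring without $f_1$-torsion, which must be~$A$.

Let $Y'=Y\times_X\Spec S$, with its flat projection $r\colon Y'\to Y$. The maps $Y_1\to Y$ and $Y_1\to\Spec S$ define a closed immersion $\gamma\colon Y_1\to Y'$. The augmentation of $F$ gives a map
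\[
u\colon F\otimes_S\cO_{Y'}\longrightarrow\gamma_*\cO_{Y_1}
\]
of bounded complexes of coherent sheaves on~$Y'$, all of whose terms are flat over~$Y$. Represent $\cG$ by a bounded torsion-free coherent complex and put
\[
u_\cG=u\otimes r^*\cG\colon\ F\otimes_Sr^*\cG\longrightarrow\gamma_*(\cG|_{Y_1}).
\]
Since $F$ is an $R$-flat resolution of~$A$, applying $\RG(Y',-)$ to $u_\cG(m)$ gives the map
\[
A\otimes^{\mathbf{L}}_R\RG(Y,\cG(m))\longrightarrow\RG(Y_1,\cG(m))
\]
that restricts and then multiplies. This is $\varepsilon_{\cG(m)}$ on~$Y_1$. Now $Y'$ is projective over~$S$. By Serre vanishing, for $m\gg0$ the kernel of this map on $H^n$ is
\[
\Gamma\big(Y',(\ker\cH^n(u_\cG))(m)\big).
\]
So it remains to annihilate the sheaves $\ker\cH^n(u_\cG)$.

\smallbreak
\emph{Step 3: Proof of~{\rm(b)}.} Over $X\smallsetminus Z$ the map $p$ is an isomorphism, so $u$ is a quasi-isomorphism there. The finitely many cohomology sheaves of $\cone(u)$ are thus killed by a power of~$I$. By induction on truncations, there is an $N$ such that every element of $I^N$ acts by zero on $\cone(u)$ in $\mathrm{D}(\cO_{Y'})$. By flatness over~$Y$, we have $\cone(u_\cG)=\cone(u)\otimes^{\mathbf{L}}r^*\cG$. So $I^N$ kills the cohomology of $\cone(u_\cG)$, and hence $\ker\cH^n(u_\cG)$. The integer $N$ does not depend on~$\cG$ and may be increased at will. Now apply Step~1 to the ideal~$I^N$.

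\smallbreak
\emph{Step 4: Proof of~{\rm(a)}.} We use d\'ecalage on $Y'$ along $J\cO_{Y'}$. Work over an open subset of $Y$ on which $J=(e)$ and $f_i=es_i$. The $s_i$ generate the unit ideal, and $Y_1$ is the locus where $s_1$ is invertible. The complex $F\otimes_S\cO_{Y'}$ is the Koszul complex on the elements $e(s_i-t_is_1)$. Its d\'ecalage is therefore the Koszul complex $F'$ on the elements $s_i-t_is_1$. Wherever these all vanish, $s_1$ is a unit. So they form a regular sequence there, cutting out $\gamma(Y_1)$, and $F'$ is a resolution of $\gamma_*\cO_{Y_1}$. By Lemma~\ref{lem:monoidal}, the map $\eta(u_\cG)$ is
\[
F'\otimes r^*\eta\cG\longrightarrow\gamma_*\cO_{Y_1}\otimes r^*\eta\cG,
\]
which is a quasi-isomorphism by flatness over~$Y$. By~\eqref{eq:cohomology}, the kernel of $\cH^n(u_\cG)$ is killed by~$J$.
\end{proof}

\begin{Lem}\label{lem:push}
Suppose that $Z$ is regularly embedded, and let $\cG\in\Perf(Y)$ be uniform along~$E$. For $m\gg0$, the complex $M=\Rp(\cG(m))$ is perfect and uniform along~$Z$.
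\end{Lem}

\begin{proof}
On the chart where $f_1$ generates~$J$, the complex $\Lp\cO_Z$ is the Koszul complex on $(f_1,0,\ldots,0)$, which is a finite sum of shifts of~$\cO_E$. So the cohomology sheaves $\cN^n$ of $\Lp\cO_Z\otimes\cG$ are vector bundles on~$E$. As $q\colon E\to Z$ is a projective bundle, for $m\gg0$ each $\cN^n(m)$ has a locally free direct image and no higher ones. The projection formula then gives $\cH^n(\cO_Z\otimes M)=q_*(\cN^n(m))$. These sheaves are locally free on~$Z$ and almost all zero. Hence $k(z)\otimes^{\mathbf{L}}M$ is bounded for $z\in Z$, so the bounded coherent complex $M$ is perfect at the points of~$Z$. It is clearly perfect elsewhere.
\end{proof}

\section{Blow-ups as quotients}\label{se:main}

We continue under Hypothesis~\ref{hyp}, and prove two localization statements at once.

\begin{Prop}\label{prop:localization}
\leavevmode
\begin{enumerate}
\item[\rm(a)] If $Z$ is regularly embedded, then $\Lambda\colon\cU\to\Perf(Y)$ is a Verdier localization.
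\item[\rm(b)] If $X$ is regular and $I$ is adequate, then $\Lambda\colon\SKB\to\Db(\coh Y)$ is a Verdier localization.
\end{enumerate}
\end{Prop}

\begin{proof}
The ideal $I$ is adequate in both cases, by Theorem~\ref{thm:adequate}. Let $\cL$ be the source of~$\Lambda$, let $\bar\cL$ be its Verdier quotient by the kernel, and let $\bar\Lambda$ be the induced functor. The autoequivalence $I\otimes-$ of $\cL$ corresponds under $\Lambda$ to the twist by $\cO_Y(1)$, so it descends to an autoequivalence of~$\bar\cL$.

Call a bounded complex on $Y$ \emph{admissible} if its terms are vector bundles in case~(a), or torsion-free coherent sheaves in case~(b). Write $\Phi_m(\cG)=\Rp(\cG(m))$. Represent objects of $\cL$ by bounded complexes of vector bundles~$P$, taken uniform in case~(a). Then $\eta p^*P$ is admissible. Moreover, if $\cF$ is admissible and $m\gg0$, then $\Phi_m(\cF^\sharp)$ and $\Phi_m(p^*P)$ belong to~$\cL$. This is Lemma~\ref{lem:push} in case~(a), and follows from the regularity of $X$ in case~(b).

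\smallbreak
\emph{The functor $\bar\Lambda$ is essentially surjective.} Every object of the target is represented by an admissible~$\cF$. For $m\gg0$, adequacy gives $\Lambda\Phi_m(\cF^\sharp)\simeq\eta(\cF^\sharp)(m)=\cF(m)$. By Proposition~\ref{prop:exact},
\[
\cF\simeq\Lambda\big((I^\vee)^{\otimes m}\otimes\Phi_m(\cF^\sharp)\big).
\]

\emph{The functor $\bar\Lambda$ is full.} Write a morphism $\varphi\colon\Lambda P\to\Lambda Q$ as a fraction $as^{-1}$ of chain maps
\[
\eta p^*P\xfrom{\ s\ }\cF\xto{\ a\ }\eta p^*Q
\]
with $s$ a quasi-isomorphism and $\cF$ admissible. This is possible by Convention~\ref{conv:schemes} in case~(a) and by Remark~\ref{rem:torsion-free} in case~(b). For $m\gg0$, Construction~\ref{cons:sharp} yields a zigzag in~$\cL$
\[
I^{\otimes m}\otimes P\longrightarrow\Phi_m(p^*P)\xfrom{\Phi_m(s^\flat)}\Phi_m(\cF^\sharp)\xto{\Phi_m(a^\flat)}\Phi_m(p^*Q)\longleftarrow I^{\otimes m}\otimes Q,
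\]
whose outer maps are adjoint to $\rho^{\otimes m}\otimes p^*P$ and $\rho^{\otimes m}\otimes p^*Q$. Apply~$\Lambda$, and identify the three middle terms by means of the natural isomorphisms $\Leta(\varepsilon)$. We obtain
\[
\Lambda(I^{\otimes m}\otimes P)\xto{\tau_P}(\Lambda P)(m)\xfrom{s(m)}\cF(m)\xto{a(m)}(\Lambda Q)(m)\xfrom{\tau_Q}\Lambda(I^{\otimes m}\otimes Q).
\]
Here both backward arrows are invertible. So the zigzag defines a morphism $I^{\otimes m}\otimes P\to I^{\otimes m}\otimes Q$ in~$\bar\cL$, with image $\tau_Q^{-1}\circ\varphi(m)\circ\tau_P$. This morphism equals $I^{\otimes m}\otimes\psi$ for some $\psi\colon P\to Q$ in~$\bar\cL$. Naturality of $\tau$ gives $(\bar\Lambda\psi)(m)=\varphi(m)$, that is, $\bar\Lambda\psi=\varphi$.

\smallbreak
\emph{The functor $\bar\Lambda$ is faithful.} This is a standard argument, as in~\cite{Ric89}. Suppose that $\bar\Lambda f=0$ for some $f\colon P\to Q$, and let $g\colon Q\to\cone(f)$ be the next map in a triangle. Then $\bar\Lambda g$ is a split monomorphism. By fullness there is a $g'$ with $\bar\Lambda(g'g)=\mathrm{id}$. Since $\bar\Lambda$ kills no non-zero object, $g'g$ is invertible. Now $gf=0$ forces $f=0$.
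\end{proof}

\begin{Thm}\label{thm:all}
Let $p\colon Y\to X$ be the blow-up of a regular scheme along an ideal~$I$. Let $N\gg0$, or let $N=1$ if the centre is regularly embedded. Then d\'ecalage along $I^N\cO_Y$ gives a Verdier localization
\[
\Leta\circ\Lp\colon\ \SP{X}{\cO_X/I^N}\longrightarrow\Db(\coh Y).
\]
Its kernel consists of the complexes $P$ such that $I^N$ kills the cohomology of~$\Lp P$.
\end{Thm}

\begin{proof}
Combine Theorem~\ref{thm:adequate}, Proposition~\ref{prop:localization}\,(b) and~\eqref{eq:cohomology}.
\end{proof}

\begin{Cor}\label{cor:birational}
Let $X$ and $X'$ be birational smooth projective varieties over an algebraically closed field of characteristic zero. Then $\Db(\coh X')$ is a Verdier quotient of $\SP{X}{\cO_Z}$ for some closed subscheme $Z\subsetneq X$.
\end{Cor}

\begin{proof}
By~\cite{Hir64} there are birational morphisms $p\colon Y\to X$ and $p'\colon Y\to X'$ with $Y$ smooth and projective, and $\mathbf{R}p'_*\cO_Y=\cO_{X'}$. So $\mathbf{R}p'_*\colon\Db(\coh Y)\to\Db(\coh X')$ has a fully faithful left adjoint and is a Verdier localization. The morphism $p$ is a blow-up by \cite[Theorem~II.7.17]{Har77}, so Theorem~\ref{thm:all} applies to it.
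\end{proof}

\threestars

For an affine centre, the localization of Proposition~\ref{prop:localization}\,(a) has no kernel.

\begin{Thm}\label{thm:regular}
Let $Z\subset X$ be regularly embedded and affine. Then $\Lambda$ is a tt-equivalence from the subcategory $\cU\subseteq\SP{X}{\cO_Z}$ of uniform complexes to $\Perf(\Bl_ZX)$.
\end{Thm}

\begin{proof}
We first claim that if $\cF$ is an \emph{acyclic} bounded complex of vector bundles on~$Y$, then $M=\Rp(\cF^\sharp(m))$ belongs to $\add(B\otimes\cK)$ for $m\gg0$. The cycles $\cN^n\subseteq\cF^n$ are vector bundles. Writing a subscript $E$ for restriction, we have
\[
\cH^n(\cF^\sharp)=\cN^n(-n)/\cN^n(-n+1)=\cN^n_E(-n).
\]
The complex $\cF^\sharp_E$ has zero differential. On cohomology, the chain map $\cF^\sharp\to\cF^\sharp_E$ induces the inclusions $\cN^n_E(-n)\to\cF^n_E(-n)$. For $m\gg0$ all higher direct images involved vanish, and we have exact sequences of vector bundles on~$Z$
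\[
0\to q_*(\cN^n_E(m-n))\to q_*(\cF^n_E(m-n))\to q_*(\cN^{n+1}_E(m-n))\to0.
\]
They split because $Z$ is affine. Choosing retractions, we get a quasi-isomorphism as the composite
\[
M\longrightarrow\bigoplus_n\Sigma^{-n}q_*(\cF^n_E(m-n))\longrightarrow\bigoplus_n\Sigma^{-n}q_*(\cN^n_E(m-n)).
\]
Vector bundles on $Z$ lie in $\add(\cO_Z)$, so the claim follows.

By Propositions~\ref{prop:uniform} and~\ref{prop:localization}, it suffices to show that a uniform bounded complex of vector bundles $P$ with $\Lambda P=0$ vanishes in~$\SKB$. Let $Q=P\otimes P^\vee$ and let $f\colon\cO_X\to Q$ be the coevaluation, a chain map. As $\Lambda$ is monoidal on~$\cU$, the complex $\cF=\eta p^*Q$ is an acyclic bounded complex of vector bundles. The $0$-cycle $p^*f$ lies in~$\cF^0$, so $p^*f$ factors as $\cO_Y\to\cF^\sharp\to p^*Q$.

Take $m\gg0$ and put $L=\Rp(\cO_Y(m))$, which is perfect by Lemma~\ref{lem:push}. By the projection formula, $L\otimes f$ factors through~$M$. So it vanishes in~$\SKB$, by the claim. On the other hand, the trace of the identity of $L$ is a function on $X$ that equals $1$ on $X\smallsetminus Z$. Since $I$ locally contains a non-zero-divisor, this trace is~$1$. Hence $\cO_X$ is a summand of $L^\vee\otimes L$, and $f$ itself vanishes in~$\SKB$. An object whose coevaluation vanishes is zero.
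\end{proof}

\begin{Thm}\label{thm:point}
Let $Z=\{x_1,\ldots,x_r\}$ be a set of regular, non-isolated, closed points of a scheme~$X$, with the reduced structure. Then $\Lambda$ is a tt-equivalence
\[
\SP{X}{\cO_Z}=\frac{\Perf(X)}{\add\big(\Sigma^nk(x_i)\mid n\in\mathbb{Z},\ 1\leq i\leq r\big)}\ \isoto\ \Perf(\Bl_ZX).
\]
\end{Thm}

\begin{proof}
The subscheme $Z$ is affine and regularly embedded. For every perfect~$P$, the complex $k(x_i)\otimes P$ is a finite sum of shifts of~$k(x_i)$. This identifies $\add(B\otimes\cK)$ and shows that every $P$ is uniform. Apply Theorem~\ref{thm:regular}.
\end{proof}

\begin{Rem}
The general constructions of \cite[Section~8]{BS21} now have familiar names. The invertible object $F_B$ that compares the two suspensions is isomorphic to $I$ in~$\SKB$, and becomes $\cO_Y(-E)$. The map $F_B\to\cO_X$ becomes the equation of~$E$. The old suspension becomes $\Sigma\cO_Y(E)\otimes-$. The Birationality Theorem becomes the isomorphism $Y\smallsetminus E\cong X\smallsetminus Z$.
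\end{Rem}

\begin{Exa}
If $X$ is projective over a field, then $\Perf(X)$ is a Krull--Schmidt category. So $\Lambda$ gives a bijection from the isomorphism classes of indecomposable perfect complexes on~$X$, other than the $\Sigma^nk(x_i)$, to those on $\Bl_ZX$.
\end{Exa}

\begin{Exa}
Let $A$ be the exterior algebra on $k^{n+1}$. By~\cite{BGG78}, the category of finite graded $A$-modules modulo the free ones is $\Db(\coh\mathbb{P}^n)$. For $0\neq v\in k^{n+1}$, the degree shifts of $A/vA$ go to shifted and twisted Koszul complexes of the point~$[v]$, that is, to the shifts of its skyscraper sheaf. Thus the derived category of the blow-up of $\mathbb{P}^n$ at $[v_1],\ldots,[v_r]$ is the category of finite graded $A$-modules modulo the degree shifts of $A,\,A/v_1A,\ldots,A/v_rA$. The case $n=2$ and $r=6$ includes all smooth cubic surfaces over an algebraically closed field.
\end{Exa}

\begin{Cor}\label{cor:comparison}
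Let $Z\subset X$ be regularly embedded and affine. There is a continuous surjection $\Spc(\SP{X}{\cO_Z})\to\Bl_ZX$ whose composite with $p$ extends the birational homeomorphism $V\cong X\smallsetminus Z$.
\end{Cor}

\begin{proof}
Apply $\Spc$ to the fully faithful tt-functor $\Perf(\Bl_ZX)\simeq\cU\subseteq\SKB$. A tt-functor with rigid source that detects $\otimes$-nilpotence of morphisms is surjective on spectra \cite[Theorem~1.3]{Bal18}. The point of $V$ corresponding to $x\in X\smallsetminus Z$ is the prime $\{P\mid P_x=0\}$. It goes to $p^{-1}(x)$, because $\Lambda$ is the identity away from~$Z$.
\end{proof}

\section{Noetherian spectra}\label{se:noeth}

We now allow $B$ to be an arbitrary perfect complex. For $x$ as in Theorem~\ref{thm:A}, write $\Lambda_x\colon\Perf(X)\to\Perf(\Bl_xX)$ for the functor attached to the centre $\{x\}$. The key observation is that blowing up a point of $\supp(B)$ does not change the relative stable category.

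\begin{Thm}\label{thm:invariance}
Let $x\in\supp(B)$ be a regular, non-isolated, closed point of~$X$. Then $\Lambda_x$ induces a tt-equivalence
\[
\SP{X}{B}\ \isoto\ \SP{\Bl_xX}{\Lambda_xB}.
\]
\end{Thm}

\begin{proof}
The complex $B\otimes k(x)$ is a non-zero sum of shifts of~$k(x)$, so $k(x)\in\add(B\otimes\cK)$. Combine Lemma~\ref{lem:stages} with Theorem~\ref{thm:point}.
\end{proof}

\begin{Def}
Let $X$ be regular and integral, and let $\supp(B)\neq X$. A \emph{$B$-tower} is a sequence $X_n\to\cdots\to X_0=X$ in which $X_{i+1}$ is the blow-up of $X_i$ at a closed point $x_i\in\supp(B_i)$. Here, for any $P\in\Perf(X)$, we define the \emph{transforms} $P_0=P$ and $P_{i+1}=\Lambda_{x_i}P_i$. Each $X_i$ is regular and integral, and $\supp(B_i)\neq X_i$. By Theorem~\ref{thm:invariance}, the functor $P\mapsto P_n$ is a tt-equivalence $\SP{X}{B}\isoto\SP{X_n}{B_n}$.
\end{Def}

We keep these assumptions on $X$ and $B$ for the rest of the section. If $P$ has zero-dimensional support, let $\ell(P)$ be the total length of its cohomology sheaves. The empty set counts as zero-dimensional.

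\begin{Lem}\label{lem:length}
Let $x\in\supp(B)$. If $B$ and $\Lambda_xB$ both have zero-dimensional support, then $\ell(\Lambda_xB)<\ell(B)$.
\end{Lem}

\begin{proof}
Nothing changes away from~$x$, so we may assume that $X=\Spec R$ is local. Let $Y=\Bl_xX$. By Theorem~\ref{thm:point} and~\eqref{eq:shift}, the functor $\Lambda_x$ gives $R$-linear surjections
\[
H^n(B)=\Hom(\cO_X,\Sigma^nB)\longrightarrow\Hom\big(\cO_Y,\Sigma^n(\Lambda_xB)(-n)\big)\simeq\Gamma(Y,\cH^n\Lambda_xB).
\]
The last isomorphism uses that the support is zero-dimensional. The length of the sheaf $\cH^n\Lambda_xB$ is at most the $R$-length of its sections. It remains to see that one of these surjections has a kernel. Let $n$ be minimal with $H^n(B)\neq0$. A non-zero element of the socle of $H^n(B)$ gives a map $R\to k(x)\to H^n(B)\to\Sigma^nB$, which is killed by~$\Lambda_x$.
\end{proof}

Given a $B$-tower, put
\[
\cM_i=\{\,P\mid\supp(P_i)\subseteq\supp(B_i)\,\}.
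\]
By Recollection~\ref{rec:stable} applied to $(X_i,B_i)$, this is a thick $\otimes$-ideal of $\SP{X}{B}$ generated by one object. We have $\cM_{i+1}\subseteq\cM_i$, since transforms do not change away from~$x_i$ and $x_i\in\supp(B_i)$.

\begin{Lem}\label{lem:shrink}
If $B\neq0$, there is a $B$-tower with $\cM_n\subsetneq\cM_0$.
\end{Lem}

\begin{proof}
Choose a closed point $x_0\in\supp(B)$, put $R=\cO_{X,x_0}$, and choose $0\neq f\in R$ vanishing on the support of~$B_{x_0}$. A maximal ideal of $R[1/f]$ comes from a prime $\mathfrak{q}$ with $\dim R/\mathfrak{q}=1$. By the Krull--Akizuki theorem, $R/\mathfrak{q}$ is dominated by a discrete valuation ring $\mathfrak{o}$ with the same fraction field and with residue field finite over~$k(x_0)$. We get $\gamma_0\colon\Spec\mathfrak{o}\to X$, sending the closed point to $x_0$ and the generic point outside $\supp(B)$.

As long as $x_i\in\supp(B_i)$, blow up~$x_i$, lift $\gamma_i$ to $\gamma_{i+1}\colon\Spec\mathfrak{o}\to X_{i+1}$, and let $x_{i+1}$ be the image of the closed point. It is a closed point, as its residue field is finite over~$k(x_0)$.

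We claim that this stops. Let $F\neq0$ be the minimal model of $B_i$ at~$x_i$, and let $t$ generate $\mathfrak{m}_{x_i}\mathfrak{o}$. Then $\gamma_i^*F$ is a non-empty sum of shifts of complexes $\mathfrak{o}\xto{a}\mathfrak{o}$ with $0\neq a\in(t)$. By~\eqref{eq:divide}, we obtain $\mathbf{L}\gamma_{i+1}^*B_{i+1}$ by replacing each $a$ with~$a/t$. So the total length of its cohomology is strictly smaller, and the claim follows.

Thus $x_n\notin\supp(B_n)$ for some~$n$. By Theorem~\ref{thm:point} there is a $P\in\Perf(X)$ with $P_n\simeq k(x_n)$. Then $P\notin\cM_n$. All the centres and $x_n$ lie over~$x_0$, so $\supp(P)\subseteq\{x_0\}$ and $P\in\cM_0$.
\end{proof}

\begin{Thm}\label{thm:dichotomy}
Let $X$ be regular and integral, and let $B$ be a perfect complex with $\supp(B)\neq X$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] The space $\Spc(\SP{X}{B})$ is noetherian.
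\item[\rm(ii)] In every $B$-tower, all the $B_i$ have zero-dimensional support.
\item[\rm(iii)] There is a $B$-tower with $B_n=0$.
\item[\rm(iv)] There is a tt-equivalence $\SP{X}{B}\simeq\Perf(Y)$, where $Y\to X$ is a finite composite of blow-ups at closed points.
\end{enumerate}
Moreover, every $Y$ as in~{\rm(iv)} arises from some~$B$.
\end{Thm}

\begin{proof}
(i)$\Rightarrow$(ii). Suppose that some $\supp(B_i)$ contains a non-closed point. Such a point is never a centre, so the transform of $B$ stays non-zero however we extend the tower. Applying Lemma~\ref{lem:shrink} repeatedly, we find an infinite strictly descending chain of thick $\otimes$-ideals of $\SP{X}{B}$, each generated by one object. By rigidity, their supports form a strictly descending chain of closed subsets of the spectrum.

(ii)$\Rightarrow$(iii) follows from Lemma~\ref{lem:length}. For (iii)$\Rightarrow$(iv), take $Y=X_n$ and note that $\SP{X_n}{0}=\Perf(X_n)$. Finally, (iv)$\Rightarrow$(i) holds because $\Spc(\Perf Y)\cong Y$.

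For the last statement we use induction on the number of blow-ups, starting from $B=0$. Factor $Y\to X$ through the first blow-up $X_1=\Bl_xX$, and choose $B'$ with $\SP{X_1}{B'}\simeq\Perf(Y)$ and $\supp(B')\neq X_1$. By Theorem~\ref{thm:point} we have $B'\simeq\Lambda_xC$ for some~$C$. By Theorem~\ref{thm:invariance}, the complex $B=k(x)\oplus C$ is as required.
\end{proof}

\begin{Exa}
Let $f_1,\ldots,f_c$ be a regular system of parameters at a closed point~$x$, with $c\geq2$. Take $B=\cO_{X,x}/(f_1^n,f_2,\ldots,f_c)$. By~\eqref{eq:divide}, its transform lives on the first chart and is of the same form with exponent $n-1$. So $\SP{X}{B}$ is the derived category of the blow-up at a chain of $n$ infinitely near points.

In contrast, for $B=\cO_{X,x}/\mathfrak{m}_x^2$ we have $\cH^0(\Lambda_xB)=\cO_E$ by~\eqref{eq:cohomology}. The spectrum is then not noetherian, even though $B$ is supported at a single point.
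\end{Exa}

\section{Curves and crepant maps}\label{se:curves}

When the towers do not stop, one can try to pass to the limit. This succeeds for affine curves.

\begin{Cons}
Let $X$ be regular and integral, and let $Z\subsetneq X$ be an integral, regular, affine closed subscheme of dimension one. For an effective divisor $D=\sum n_zz$ on~$Z$, let $X_D\to X$ be obtained by blowing up $n_z$ times the point $z$ on the successive strict transforms of~$Z$. Let $Z_D\cong Z$ be the last strict transform, and put $Y_D=\Bl_{Z_D}X_D$. On $X_{D+z}$, the ideal of $Z_D$ becomes the product of the ideal of $Z_{D+z}$ and the invertible ideal of the new exceptional divisor. So the universal property of blow-ups gives morphisms $Y_{D+z}\to Y_D$ over~$X$.
\end{Cons}

\begin{Thm}\label{thm:curve}
The category $\SP{X}{\cO_Z}$ is a directed union of full tt-subcategories $\cU_D\simeq\Perf(Y_D)$, and there is a homeomorphism
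\[
\Spc\big(\SP{X}{\cO_Z}\big)\cong\varprojlim_DY_D.
\]
\end{Thm}

\begin{proof}
At a closed point~$z$, the curve is cut out by part $f_2,\ldots,f_c$ of a regular system of parameters. By~\eqref{eq:divide}, the complex $\Lambda_z\cO_Z$ is locally the Koszul complex on the~$f_i/e$. So it is the structure sheaf of the strict transform. Theorem~\ref{thm:invariance} therefore gives tt-equivalences $\SP{X}{\cO_Z}\simeq\SP{X_D}{\cO_{Z_D}}$. Let $\cU_D$ correspond to the complexes uniform along~$Z_D$. Theorem~\ref{thm:regular} gives $\cU_D\simeq\Perf(Y_D)$.

Let $t$ be a uniformizer of $\mathfrak{o}=\cO_{Z,z}$. The derived restriction of a perfect complex $P$ to $\mathfrak{o}$ is a sum of shifts of $\mathfrak{o}$ and of complexes $\mathfrak{o}\xto{t^a}\mathfrak{o}$ with $a\geq1$. By~\eqref{eq:divide}, applying $\Lambda_z$ lowers each exponent $a$ by one. So the transform of $P$ is uniform along $Z_D$ exactly when the ideal of $D$ kills the torsion in $\cH^*(\cO_Z\otimes P)$. It follows that the $\cU_D$ increase with $D$ and exhaust the category. A prime of the union is a compatible family of primes of the~$\cU_D$. Since supports of objects generate the topologies, the spectrum is $\varprojlim\Spc(\cU_D)$.

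It remains to identify the transition maps. For $P\in\cU_D$, write $P^D\in\Perf(Y_D)$ for its image. Its support is computed locally on~$X$, so it does not depend on the order in which distinct points of $Z$ are treated. We claim that $P^{D+z}$ is locally isomorphic to the pullback of~$P^D$. This is clear away from~$z$. At $z\in Z_D$, the transform of $P$ has a minimal model $(F,d)$ with entries in the ideal of~$Z_D$. Let $e$ and $e'$ be local equations of the exceptional divisors of $X_{D+z}\to X_D$ and $Y_{D+z}\to X_{D+z}$. Then $ee'$ generates the ideal of $Z_D$ on~$Y_{D+z}$, and by~\eqref{eq:divide} both complexes are $(F,d/ee')$.

Hence $\supp(P^{D+z})$ is the preimage of $\supp(P^D)$. A continuous map to a spectrum is determined by the preimages of supports \cite[Theorem~3.2]{Bal05}. So the transition map is the morphism $Y_{D+z}\to Y_D$.
\end{proof}

\begin{Exa}
For a line $Z$ in the affine plane we have $Y_D=X_D$. The spectrum is the plane in which each closed point of $Z$ has been replaced by an infinite chain of projective lines, together with one limit point at the end of the chain.
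\end{Exa}

\threestars

Finally, let $X$ be a smooth projective surface over an algebraically closed field and let $D$ be an effective divisor on~$X$. For a birational morphism $p\colon W\to X$ from another such surface, put $D_W=p^*D-K_{W/X}$. A birational map between two pairs $(X,D)$ and $(X',D')$ is \emph{crepant} if $D_W=D'_W$ on some, equivalently any, smooth projective surface $W$ resolving it. For anticanonical divisors, this holds when the map identifies the corresponding rational $2$-forms. A crepant map need not preserve $X\smallsetminus D$, so it need not preserve the Verdier quotient by the complexes supported on~$D$. The additive quotient behaves better.

\begin{Thm}\label{thm:crepant}
If $(X,D)$ and $(X',D')$ are related by a crepant birational map, then there is a tt-equivalence $\SP{X}{\cO_D}\simeq\SP{X'}{\cO_{D'}}$.
\end{Thm}

\begin{proof}
If $p\colon Y\to X$ is the blow-up at a point $x\in D$, then
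\[
\Lambda_x\cO_D=\eta\big(\cO_Y(-p^*D)\to\cO_Y\big)=\big(\cO_Y(E-p^*D)\to\cO_Y\big)\simeq\cO_{D_Y}.
\]
Now resolve the given map by $p\colon W\to X$ and $p'\colon W\to X'$, with $W$ of minimal Picard number. Factor $p$ into point blow-ups $W=X_n\to\cdots\to X_0=X$, with centres~$x_i$.

We claim that $D_{X_i}$ is effective and contains~$x_i$, for every $i<n$. If this holds for~$i$, then $D_{X_{i+1}}$ is effective. So at a first failure, $D_{X_i}$ is effective and misses~$x_i$. Over a neighbourhood of $x_i$ we then have $D_W=-K_{W/X_i}$. Hence every curve of $W$ over $x_i$ has negative coefficient in~$D_W$, and one of them is a $(-1)$-curve~$C$. Since $p'_*D_W=D'$ is effective, $p'$ contracts $C$ as well. Both $p$ and $p'$ then factor through the contraction of~$C$, contradicting minimality.

So $W\to X$ is an $\cO_D$-tower, and Theorem~\ref{thm:invariance} gives $\SP{X}{\cO_D}\simeq\SP{W}{\cO_{D_W}}$. The same holds for $(X',D')$, and $D_W=D'_W$.
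\end{proof}

\end{document}
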